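# Distinguished time evolution and causal self-adjoint extension of the many-body Dirac operator with Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract** We consider the unprojected Dirac–Coulomb operator for any number of electrons and point nuclei, with no bound on the coupling constants. For all real couplings we construct a self-adjoint extension that respects the speed of light, the separation into clusters, and the Pauli principle. For almost all couplings we construct a distinguished time evolution. It is fixed by holomorphy in the couplings, and it is the common limit of cutoff and finite basis approximations after an arbitrarily slight averaging over the couplings. This evolution is a contraction semigroup. It is generated by the self-adjoint extension of finite potential energy whenever such an extension exists. We leave open whether it is unitary for three or more weakly coupled electrons.

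## 1 Introduction

For one Dirac electron near a point nucleus, the choice of a Hamiltonian is well understood. Below the critical charge, the same self-adjoint extension is selected by the removal of a cutoff [16], by finite potential energy [9], and by holomorphic dependence on the coupling constant [8, 4].

Much less is known for several electrons. The unprojected Dirac–Coulomb operator underlies relativistic quantum chemistry, and Dereziński [3] has posed its self-adjointness as an open problem. Essential self-adjointness for two electrons was claimed in [12], but Deckert and Oelker [2] found a gap in the argument. Their own result is the closest predecessor of this article. They construct a distinguished extension for two particles in a bounded external field, with Coulomb coupling below $2/\pi$; see also [11].

We know of no published construction for three or more electrons. Time reversal makes the deficiency indices equal, so some self-adjoint extension exists. That argument, however, does not prevent propagation faster than light. Nor does it prevent the boundary condition at a collision from depending on a distant electron.

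This article treats any number of electrons and point nuclei and couplings of any size. We first construct a self-adjoint extension that has neither defect. We then show that the three selection principles of the one-particle theory all point to a single time evolution, and that this evolution exists for almost all couplings. For supercritical charges it loses probability. We do not decide whether this can also happen for weakly coupled electrons, and we do not prove essential self-adjointness.

The method of [2] depends on the kinetic symbol having constant rank once the total momentum is removed. For three particles the rank jumps at collinear momenta, and a point nucleus destroys translation invariance. We therefore never invert the kinetic energy. We use instead that a sum $W$ of Coulomb potentials is positive and obeys $|\nabla W|\le CW^2$.

Two earlier ideas enter. Nelson [10] defined singular Schrödinger dynamics for almost every mass as the boundary value of a holomorphic family of contractions, and averaged approximations over the mass; see also [7]. We do this with the coupling constants. Chernoff [1] localized self-adjointness questions by finite propagation speed, and our induction over clusters is in that spirit.

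## 2 Main results and strategy of proof

Take $N\ge1$ electrons and $M\ge0$ nuclei at distinct points $R_1,\dots,R_M$. We call both *particles*. In
$$\mathcal H:=L^2(\mathbb R^{3N})\otimes(\mathbb C^4)^{\otimes N},$$
with scalar product antilinear in the first entry, we study
$$H_{\rm DC}(g):=H_0+V_{\rm ext}+V_g,\qquad H_0:=\sum_{j=1}^N(-i\alpha_j\cdot\nabla_j+m\beta_j).\tag{1}$$
Here $\alpha_j,\beta_j$ are the standard Dirac matrices of the $j$-th electron. The term $V_{\rm ext}$ is multiplication by a bounded Hermitian matrix function, for example the potential of extended nuclei. For $g=(g_0,\dots,g_M)\in\mathbb C^{M+1}$ we set
$$V_g:=\sum_{l=0}^M g_lW_l,\qquad W_0:=\sum_{j<k}\frac1{|x_j-x_k|},\qquad W_l:=\sum_j\frac1{|x_j-R_l|}\quad(l\ge1).$$
The physical values are $g_0=e^2\approx1/137$ and $g_l=-Z_le^2$.

Let $W:=\sum_lW_l$, and let $\Omega:=\{W<\infty\}$ be the set of configurations without collisions. The domain of $H_{\rm DC}(g)$ is the space $\mathcal D_0$ of smooth spinors with compact support in $\Omega$. This space is dense in $H^1$. By Hardy's inequality, the closure of $H_{\rm DC}(g)$ is therefore defined on all of $H^1$.

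The *maximal operator* $L_g:=H_{\rm DC}(\bar g)^*$ applies (1) in the sense of distributions on $\Omega$. Its restriction to vectors of finite potential energy is
$$H_g:=L_g\restriction\big(\mathcal D(L_g)\cap\mathcal D(W^{1/2})\big).$$

An operator $H$ is *m-dissipative* if $\operatorname{Im}\langle u,Hu\rangle\le0$ on its domain and $H-i$ is onto. Equivalently, $e^{-itH}$, $t\ge0$, is a strongly continuous contraction semigroup. We write
$$G:=\{g:\operatorname{Im}g_l<0\text{ for all }l\},\qquad \mathbf 1:=(1,\dots,1).$$

**Definition 1.**

a) An evolution $U(t)$ is *causal* if for every $f$ and every $x\in\operatorname{supp}U(t)f$ there is a $y\in\operatorname{supp}f$ with $|x_j-y_j|\le|t|$ for all $j$.

b) A *cluster* is a non-empty set of particles with at most one nucleus. Suppose Hamiltonians have been chosen for the whole system and for each isolated cluster. The former *separates into clusters* if the following holds for every partition of the particles into clusters. Let $u$ be a vector on whose support the distances between different clusters are bounded away from zero. Then $u$ is in the domain of the full Hamiltonian if and only if it is in the domain of the closed sum of the cluster Hamiltonians.

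c) A *regularization* consists of self-adjoint operators $A^n$ and bounded operators $W_l^n\ge0$ in $\mathcal H$ such that every $u\in\mathcal D_0$ is the limit of vectors $u_n\in\mathcal D(A^n)$ with
$$A^nu_n\to(H_0+V_{\rm ext})u,\qquad W_l^nu_n\to W_lu.$$
We put $H_g^n:=A^n+\sum_lg_lW_l^n$.

The usual cutoffs of the Coulomb potential are regularizations. So is the compression to a finite basis, provided the spans increase and their union is dense in $H^1$. After restriction to antisymmetric vectors, this includes full configuration interaction.

**Theorem 1.** *Let $N\ge1$ and $M\ge0$.*

*a) For every real $g$, the operator $H_g$ is symmetric. It has a self-adjoint extension $\hat H_g$ that generates a causal unitary group and separates into clusters. The domain of $\hat H_g$ is independent of $m$ and $V_{\rm ext}$. It is invariant under permutations of the electrons, time reversal, and the translations and rotations that fix the nuclei.*

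*b) For $g\in G$, the operator $H_g$ is m-dissipative and $U_g(t):=e^{-itH_g}$ is strongly holomorphic in $g$. This is the only holomorphic family of contraction semigroups on $G$ whose Hamiltonians extend $H_{\rm DC}(g)$.*

*c) There is a null set $E\subset\mathbb R^{M+1}$, independent of $N$, $m$ and $V_{\rm ext}$, such that for real $g\notin E$ the strong limit*
$$U_g(t):=\lim_{\varepsilon\downarrow0}U_{g-i\varepsilon\mathbf 1}(t)\tag{2}$$
*exists locally uniformly in $t\ge0$. It is causal and equals $e^{-it\tilde H_g}$ for an m-dissipative operator with $H_g\subset\tilde H_g\subset L_g$.*

*d) For every regularization, all $f\in\mathcal H$, $t\ge0$ and $\varphi\in L^1(\mathbb R^{M+1})$,*
$$\int\varphi(g)\,e^{-itH_g^n}f\,dg\longrightarrow\int\varphi(g)\,U_g(t)f\,dg\quad\text{in norm},\tag{3}$$
$$\int\varphi(g)\,\|e^{-itH_g^n}f-U_g(t)f\|^2dg\longrightarrow\int\varphi(g)\big(\|f\|^2-\|U_g(t)f\|^2\big)dg.\tag{4}$$

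*e) For every real $g$, at most one self-adjoint extension of $H_{\rm DC}(g)$ has a core of vectors of finite potential energy. If there is one, then (2) exists at this $g$, and the extension equals both $\hat H_g$ and $\tilde H_g$.*

*If a regularization has a self-adjoint strong resolvent limit for all $g$ in a measurable set $B\subset\mathbb R^{M+1}$, this limit is $\tilde H_g$ for almost all $g\in B$. Conversely, if $\tilde H_g$ is self-adjoint for almost all $g\in B$, then every regularization has a subsequence converging to it in the strong resolvent sense for almost all $g\in B$.*

**Remark 1.**

a) If $V_{\rm ext}$ is symmetric under permutations, both evolutions restrict to the antisymmetric subspace. For extended nuclei, which is the setting of [2], one has $M=0$. A single null set of values of $e^2$ then serves for all atoms and molecules.

b) Apart from the independence of $E$, the construction of $U_g$ uses only that $H_0+V_{\rm ext}$ is essentially self-adjoint on $C_c^\infty(\mathbb R^{3N})$. For an atom with $Ze^2\le\sqrt3/2$, the nucleus may therefore be moved into $V_{\rm ext}$. Claims b)–d) then hold for each such fixed nuclear coupling, with $g_0$ as the only parameter.

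c) By claim e), we recover the distinguished one-particle extension. We also recover the extension of [2]; see Appendix A.

d) Unitarity in claim c) fails in general. For $N=M=1$, $m=0$ and $V_{\rm ext}=0$, the operator $\tilde H_g$ is homogeneous under dilations and respects partial waves. For $|g_1|>1$ no self-adjoint extension does so [4, Proposition 2]. By (4), the lost probability is exactly the obstruction to mean-square convergence of regularizations.

e) We do not claim that $\hat H_g$ is unique, and we cannot decide whether a prescribed coupling lies in $E$ when $N\ge3$. Proposition 1 bounds the difference between any two extensions at every small coupling.

**Article outline and strategy of proof** Section 3.1 derives a Green formula, which says that no probability flows into the collision set when the potential energy is finite.

Section 3.2 proves claim a) by induction over the size of a cluster. Once the center of mass is removed and the smaller clusters are dealt with, only one point remains at which a boundary condition is needed. Every self-adjoint condition at that point turns out to be causal.

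Section 3.3 proves claim b). For $\operatorname{Im}g_l\le-1$, absorption outweighs any flux from the collision set, so that $\mathcal D_0$ is a core for every $N$. Section 3.4 passes to real couplings. Section 3.5 transfers the convergence of regularizations from $\operatorname{Im}g=-\mathbf 1$ to real $g$. Section 3.6 proves claim e), and Section 3.7 treats weak coupling.

Appendix A explains why the energy criterion must refer to a core. Appendix B collects the general tools.

## 3 Proofs

### 3.1 Definitions and preliminary results

For $k=(k_1,\dots,k_N)$ let $\sigma(k):=\sum_j\alpha_j\cdot k_j$. For real $k$ we have $\|\sigma(k)\|\le\sum_j|k_j|$. Each term $1/r$ of $W$ contributes at most $2/r^2$ to $\sum_j|\nabla_jW|$. Hence
$$\|\sigma(\nabla W)\|\le2W^2.\tag{5}$$
By Fourier transformation, $A:=H_0+V_{\rm ext}$ is self-adjoint on the set of $u\in\mathcal H$ for which $H_0u\in\mathcal H$ as a distribution on $\mathbb R^{3N}$.

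Let $\mathcal M$ be the space of bounded smooth scalar functions with bounded gradient. For $\phi\in\mathcal M$ and $u\in\mathcal D(L_g)$,
$$L_g\phi u=\phi L_gu-i\sigma(\nabla\phi)u.\tag{6}$$
In particular, $\phi_nu\to\phi u$ in graph norm if $\phi_n\to\phi$ and $\nabla\phi_n\to\nabla\phi$ boundedly and almost everywhere. We call a restriction of $L_g$ *local* if its domain is invariant under $\mathcal M$. The operator $H_g$ is local.

Fix a smooth $\theta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. By (5), the functions $\chi_n:=\theta(W/n)\in\mathcal M$ satisfy
$$\|\sigma(\nabla\chi_n^2)\|\le CW\,1_{\{W\ge n\}}.\tag{7}$$

**Lemma 1.** *Let $g,h\in\mathbb C^{M+1}$, $u\in\mathcal D(L_g)$ and $v\in\mathcal D(L_{\bar h})$. If $\chi\in\mathcal M$ is real and $W$ is bounded on its support, then*
$$\langle v,\chi^2L_gu\rangle-\langle L_{\bar h}v,\chi^2u\rangle=\langle v,\chi^2V_{g-h}u\rangle+i\langle v,\sigma(\nabla\chi^2)u\rangle.\tag{8}$$
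*If in addition $u,v\in\mathcal D(W^{1/2})$, then*
$$\langle v,H_gu\rangle-\langle H_{\bar h}v,u\rangle=\int V_{g-h}\,v^\dagger u.\tag{9}$$
*In particular, $H_g$ is symmetric for real $g$.*

*Proof.* The support of $\chi$ lies in $\Omega$. By (6), $\chi u\in\mathcal D(A)$ and
$$A\chi u=\chi L_gu-V_g\chi u-i\sigma(\nabla\chi)u.$$
The same holds for $v$, with $\bar h$ in place of $g$. Inserting both into $\langle\chi v,A\chi u\rangle=\langle A\chi v,\chi u\rangle$ gives (8). For (9), take $\chi=\chi_n$ and use (7) and dominated convergence. ∎

**Lemma 2.** *If a local restriction $H$ of $L_g$ is m-dissipative, then $e^{-itH}$ is causal for $t\ge0$. If $H$ is self-adjoint, this holds for all $t$.*

*Proof.* Let $\phi\in\mathcal M$ be real with $\sum_j|\nabla_j\phi|\le1$, let $\lambda>0$, and let $f\in\mathcal D(H)$. By (6), $w(t):=e^{\lambda\phi}e^{-itH}f$ solves $w'=-iHw+\lambda\sigma(\nabla\phi)w$. Therefore
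$$\|e^{\lambda\phi}e^{-itH}f\|\le e^{\lambda t}\|e^{\lambda\phi}f\|.$$
This extends to all $f\in\mathcal H$. By mollification it extends to $\phi=\min(d,t+1)$, where $d$ is the distance to $\operatorname{supp}f$ in the norm $\max_j|x_j|$. Letting $\lambda\to\infty$ shows that $e^{-itH}f$ vanishes where $d>t$. Negative times are treated in the same way. ∎

### 3.2 Causal self-adjoint extension

In this section $g$ is real. We set $m=0$ and $V_{\rm ext}=0$, since bounded Hermitian multiplication operators affect neither domains nor (6).

#### 3.2.1 Sums over clusters

Let $C$ be a cluster with $n$ electrons. If it contains a nucleus, put $Y_C:=\mathbb R^{3n}$, with positions measured from that nucleus. Otherwise put $Y_C:=\{x\in\mathbb R^{3n}:\sum_jx_j=0\}$. In both cases the origin is the only point of $Y_C$ at which all particles of $C$ coincide. In $L^2(Y_C)\otimes(\mathbb C^4)^{\otimes n}$ consider the expression
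$$\ell_C:=\sigma(-i\nabla_{Y_C})+V_g^C,$$
where $V_g^C$ consists of the Coulomb terms within $C$.

Now let $D$ be a cluster and $Y=Y_D$, or let $D$ be the set of all particles and $Y=\mathbb R^{3N}$. A partition $b$ of $D$ into clusters gives, after a translation, an orthogonal decomposition $Y=\bigoplus_{C\in b}Y_C\oplus Z_b$. Dropping the interactions between the blocks leaves
$$\ell_b:=\sum_{C\in b}\ell_C+\sigma(-i\nabla_{Z_b}).$$

Each of these expressions has its own $W$, formed from the Coulomb terms it retains, and its own maximal operator. Formula (6) and Lemma 1 hold for them with the same proofs. A *finite energy vector* is an element of the maximal domain that lies in $\mathcal D(W^{1/2})$. A restriction of the maximal operator is *admissible* if it is self-adjoint and local and its domain contains all finite energy vectors.

Given admissible operators $h_C$ for the blocks of $b$, let $h_b$ be the closure of $\ell_b$ on
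$$\mathcal E_b:=\operatorname{span}\Big\{\bigotimes_{C\in b}f_C\otimes\zeta:\ f_C\in\mathcal D(h_C),\ \zeta\in\mathcal S(Z_b)\Big\}.$$

**Lemma 3.** *The operator $h_b$ is admissible.*

*Proof.* *Self-adjointness.* The $h_C$ act in different tensor factors, so their sum is essentially self-adjoint on the product of their domains [13, Theorem VIII.33]. After Fourier transformation in $Z_b$, the remaining term is the Hermitian matrix $\sigma(p)$. It is bounded on the subspace $|p|\le\rho$. Taking $\hat\zeta\in C_c^\infty(\{|p|<\rho\})$, we see that the closure of $(\ell_b\pm i)\mathcal E_b$ contains this subspace. As $\rho$ is arbitrary, the symmetric operator $h_b$ is self-adjoint.

*Locality.* Multiplication by $e^{ik\cdot y}$ preserves $\mathcal E_b$, and hence $\mathcal D(h_b)$. By the observation after (6), the set of multipliers preserving $\mathcal D(h_b)$ is closed under bounded pointwise convergence of functions and gradients. From trigonometric polynomials we thus reach smooth periodic functions, then $C_c^\infty$, and then $\mathcal M$.

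*Finite energy vectors.* Let $u$ be such a vector, and number the blocks $1,\dots,r$. It suffices to prove
$$\langle v,\ell_bu\rangle=\langle h_bv,u\rangle\quad\text{for }v=f_1\otimes\dots\otimes f_r\otimes\zeta.\tag{10}$$
The vector $u_0:=\int\bar\zeta u\,dz$ is a finite energy vector for $\ell:=\ell_1+\dots+\ell_r$, with
$$\ell u_0=\int\bar\zeta\,\ell_bu\,dz-\int\sigma(-i\nabla\zeta)^*u\,dz.$$
This reduces (10) to the case $Z_b=\{0\}$, which we prove by induction on $r$. For $r=1$ it follows from the admissibility of $h_1$.

For $r>1$, write $\ell=\ell_1+\ell'$ and denote partial scalar products by round brackets. Let $w$ be a test spinor for $\ell'$, supported away from its collisions. Then $(w,u_0)$ is a finite energy vector for $\ell_1$, with
$$\ell_1(w,u_0)=(w,\ell u_0)-(\ell'w,u_0).$$
It therefore lies in $\mathcal D(h_1)$. Pairing with $f_1$, and using that $w$ is arbitrary, we get the distributional identity
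$$\ell'(f_1,u_0)=(f_1,\ell u_0)-(h_1f_1,u_0).$$
Together with the Cauchy–Schwarz inequality, this shows that $(f_1,u_0)$ is a finite energy vector for $\ell'$. The induction hypothesis applied to it gives (10). ∎

Let $\mathcal M_b$ consist of those $\phi\in\mathcal M$ on whose support all distances between different blocks of $b$ are at least some $\delta>0$. For such a $\phi$, let $\tilde\phi$ be the product of the factors $1-\theta(4r/\delta)$ over these distances $r$. Then $\tilde\phi\in\mathcal M_b$, and $\tilde\phi=1$ near $\operatorname{supp}\phi$.

We call the operator $h_D$ of a cluster $D$ *separating* if $\phi\mathcal D(h_D)\subset\mathcal D(h_b)$ for all partitions $b$ of $D$ and all $\phi\in\mathcal M_b$.

**Lemma 4.** *Suppose that the blocks of $b$ and all their subclusters carry admissible, separating operators. If $c$ refines $b$ and $\phi\in\mathcal M_c$, then $\phi\mathcal D(h_b)\subset\mathcal D(h_c)$.*

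*Proof.* Let $c|C$ be the partition induced on $C\in b$. As above, choose functions $\eta_C\in\mathcal M_{c|C}$ on $Y_C$ whose product is $1$ on $\operatorname{supp}\phi$. For $f_C\in\mathcal D(h_C)$ we have $\eta_Cf_C\in\mathcal D(h_{c|C})$.

Approximate each $\eta_Cf_C$ in graph norm by elements of $\mathcal E_{c|C}$. The tensor products of these elements with $\zeta\in\mathcal S(Z_b)$ lie in $\mathcal E_c$ and converge in the graph norm of $h_c$. Hence $\bigotimes\eta_Cf_C\otimes\zeta\in\mathcal D(h_c)$. Locality of $h_c$ now gives $\phi\mathcal E_b\subset\mathcal D(h_c)$.

Finally, $\ell_b-\ell_c$ is bounded on $\operatorname{supp}\phi$. By (6), multiplication by $\phi$ is thus continuous between the two graph norms. ∎

#### 3.2.2 Induction over clusters

**Theorem 2** (Claim a) of Theorem 1)**.** *For real $g$, there is a local self-adjoint extension $\hat H_g$ of $H_g$ with all the properties listed in claim a).*

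*Proof.* For a cluster with $n$ electrons, $\mathrm{SU}(2)\times S_n$ acts by rotations and permutations. Time reversal $\Theta$ is complex conjugation followed by $\operatorname{diag}(i\sigma_2,i\sigma_2)$ in each spinor factor, where $\sigma_2$ is the second Pauli matrix. It commutes with this action and with $\ell_C$. Both $\Theta^2$ and $-1\in\mathrm{SU}(2)$ act as $(-1)^n$.

By induction on the number of particles, we construct for each cluster an admissible, separating operator that commutes with these symmetries. Clusters that differ only in the labels of their electrons receive the same operator. A single particle receives the operator $0$.

Let $D$ be a larger cluster. Let $S$ be the restriction of the maximal operator of $\ell_D$ to the span of

- the finite energy vectors, and
- the vectors $\phi f$ with $b\ne\{D\}$, $\phi\in\mathcal M_b$ and $f\in\mathcal D(h_b)$.

The latter lie in the maximal domain because $\ell_D-\ell_b$ is a real function that is bounded on $\operatorname{supp}\phi$.

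*Step 1: $S$ is symmetric.* For two finite energy vectors this is Lemma 1.

Let $u=\phi f$ be as above and let $v$ have finite energy. Then $\tilde\phi v$ is a finite energy vector for $\ell_b$. By Lemma 3, both $u$ and $\tilde\phi v$ lie in $\mathcal D(h_b)$, so
$$\langle u,Sv\rangle=\langle u,\ell_D\tilde\phi v\rangle=\langle\ell_Du,\tilde\phi v\rangle=\langle Su,v\rangle.$$

Finally let $v=\psi f'$ with $\psi\in\mathcal M_c$ and $f'\in\mathcal D(h_c)$. Let $d$ be the coarsest common refinement of $b$ and $c$. Then $\tilde\psi\phi$ and $\tilde\phi\psi$ lie in $\mathcal M_d$. By Lemma 4, $\tilde\psi u$ and $\tilde\phi v$ lie in $\mathcal D(h_d)$, so
$$\langle u,Sv\rangle=\langle\tilde\psi u,\ell_D\tilde\phi v\rangle=\langle\ell_D\tilde\psi u,\tilde\phi v\rangle=\langle Su,v\rangle.$$

*Step 2: $S^*$ agrees with $S$ away from the origin.* Let $w\in\mathcal D(S^*)$, $b\ne\{D\}$ and $\phi\in\mathcal M_b$. For $f\in\mathcal D(h_b)$, formula (6) gives
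$$|\langle\phi w,h_bf\rangle|\le|\langle w,S\bar\phi f\rangle|+C\|w\|\|f\|\le C_w\|f\|.\tag{11}$$
Thus $\phi w\in\mathcal D(h_b)$, and $\phi w=\tilde\phi\phi w\in\mathcal D(S)$. In particular, every self-adjoint extension of $S$ is separating.

Let $r_a$ run through the electron–electron and electron–nucleus distances in $D$, and expand
$$1=\prod_a\big[\theta(r_a/\delta)+(1-\theta(r_a/\delta))\big].\tag{12}$$
Each term corresponds to a graph on $D$, whose edges are the pairs $a$ for which the summand $\theta$ was chosen. The term lies in $\mathcal M_b$, where $b$ is the partition into connected components. If the graph is connected, the term is supported within distance $O(\delta)$ of the origin.

Consequently, any $\eta\in\mathcal M$ that vanishes near the origin is a finite sum of elements of the spaces $\mathcal M_b$, $b\ne\{D\}$. Hence $\eta w\in\mathcal D(S)$.

*Step 3: every self-adjoint extension of $S$ is local.* Let $\phi\in\mathcal M$ and put
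$$\eta_\varepsilon(y):=\big(1-\theta(|y|/\varepsilon)\big)\big(\phi(y)-\phi(0)\big).$$
Since $|\phi(y)-\phi(0)|\le C|y|$, the gradients of $\eta_\varepsilon$ are uniformly bounded. Every $w\in\mathcal D(S^*)$ lies in the maximal domain, so $\eta_\varepsilon w\to(\phi-\phi(0))w$ in graph norm. By Step 2,
$$\phi w\in\phi(0)w+\mathcal D(\overline S),$$
which proves locality.

*Step 4: choice of the extension.* By the induction hypothesis, $S$ commutes with rotations, permutations and $\Theta$. Lemma 7 in Appendix B gives a self-adjoint extension $h_D$ that does so too. It is admissible and separating, and the induction is complete.

*Step 5: the whole system.* Let $D$ be the set of all particles and $Y=\mathbb R^{3N}$. If $M\le1$, put $\hat H_g:=h_{\{D\}}$ and apply Lemmas 3 and 4.

If $M\ge2$, define $S$ as before, using the full expression (1) and all partitions into clusters. Steps 1 and 2 apply. For small $\delta$, every term of (12) whose graph connects two nuclei vanishes. We may therefore take $\eta=1$, which gives $S^*=S$. Put $\hat H_g:=S$; it is local by definition.

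In either case $\hat H_g$ is admissible and has the stated invariances. Its group is causal by Lemma 2. For $\phi\in\mathcal M_b$ we have shown $\phi\mathcal D(\hat H_g)\subset\mathcal D(h_b)$. Estimate (11), with the two operators exchanged, gives $\phi\mathcal D(h_b)\subset\mathcal D(\hat H_g)$. Finally, $h_b$ is the closed sum of the Hamiltonians of the isolated clusters. Indeed, both are self-adjoint, and they agree on product vectors that span a core for the sum. So $\hat H_g$ separates into clusters. ∎

### 3.3 Complex coupling constants

From here on, $m$ and $V_{\rm ext}$ are arbitrary again.

**Lemma 5.** *If $\operatorname{Im}g_l\le-1$ for all $l$, then $(H_{\rm DC}(g)-i)\mathcal D_0$ is dense.*

*Proof.* A vector $u$ orthogonal to this range satisfies $L_{\bar g}u=-iu$. Put $\chi:=\chi_n(1+W)^{-1/2}$. By (5) and (7),
$$\|\sigma(\nabla\chi^2)\|\le2\chi^2W+C\,1_{\{W\ge n\}}.$$
Apply (8) with $v=u$ and with $(\bar g,g)$ in place of $(g,h)$. Since $-V_{\operatorname{Im}g}\ge W$, we obtain
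$$2\|\chi u\|^2+2\int\chi^2W|u|^2\le|\langle u,\sigma(\nabla\chi^2)u\rangle|\le2\int\chi^2W|u|^2+C\int_{W\ge n}|u|^2.$$
The integrals containing $\chi^2W$ are finite and cancel. Letting $n\to\infty$ gives $u=0$. ∎

**Theorem 3** (Claim b) of Theorem 1)**.** *Claim b) holds. Moreover, for $g\in G$ and $\delta:=\min_l|\operatorname{Im}g_l|$, we have $H_g^*=H_{\bar g}$ and*
$$\|W^{1/2}(H_{\bar g}+i)^{-1}\|\le\delta^{-1/2}.\tag{13}$$
*If $\delta\ge1$, then $\mathcal D_0$ is a core for $H_g$.*

*Proof.* Put $Q:=-V_{\operatorname{Im}g}\ge\delta W$. Formula (9), with $h=\bar g$ and $v=u$, gives
$$\operatorname{Im}\langle u,H_gu\rangle=-\int Q|u|^2\le0.\tag{14}$$
In particular, $H_g-i$ is injective.

To prove surjectivity, use the regularization $A^n=A$, $W_l^n=\min(W_l,n)$, and let $Q_n:=-\sum_l\operatorname{Im}g_l\,W_l^n$. The operators $H_g^n$ are m-dissipative. For $f\in\mathcal H$, the vectors $u_n:=(H_g^n-i)^{-1}f$ satisfy
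$$\|u_n\|^2+\int Q_n|u_n|^2=-\operatorname{Im}\langle u_n,f\rangle\le\|f\|^2.\tag{15}$$

Let $u$ be the weak limit of a subsequence. Testing against $\mathcal D_0$ gives $(L_g-i)u=f$. As the $Q_n$ are bounded and increase to $Q$, weak lower semicontinuity and monotone convergence give
$$\int Q|u|^2\le\liminf\int Q_n|u_n|^2\le\|f\|^2.\tag{16}$$
Thus $u\in\mathcal D(H_g)$, and $H_g$ is m-dissipative.

The same argument applies to $-H_{\bar g}$ and proves (13). By (9), $H_{\bar g}\subset H_g^*$. Equality follows because $H_{\bar g}+i$ is onto and $H_g^*+i$ is injective.

The limit $u$ is unique, so the whole sequence converges weakly. By (14), the left side of (15) tends to $\|u\|^2+\int Q|u|^2$. With (16) this gives $\limsup\|u_n\|\le\|u\|$, so $u_n\to u$ in norm. Theorem 7a) now yields $e^{-itH_g^n}f\to U_g(t)f$ for every $g\in G$.

By the Dyson series, the approximants are entire in $g$. They are bounded by $\|f\|$ on $G$. Cauchy's formula and dominated convergence show that the limit is holomorphic.

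If $\delta\ge1$, Lemma 5 shows that $\mathcal D_0$ is a core, so $H_g$ is the only m-dissipative extension of $H_{\rm DC}(g)$. Any family as in claim b) therefore agrees with $U_g$ on an open subset of $G$, and hence on all of $G$. ∎

### 3.4 Real coupling constants

For real $g$ put $\mathcal R_\varepsilon:=(H_{g-i\varepsilon\mathbf 1}-i)^{-1}$.

**Lemma 6.** *For every real $g$ and $u\in\mathcal D(H_g)$,*
$$\|\mathcal R_\varepsilon(H_g-i)u-u\|\le\sqrt\varepsilon\,\|W^{1/2}u\|.\tag{17}$$
*If $\mathcal R_\varepsilon$ converges strongly as $\varepsilon\downarrow0$, then the conclusions of claim c) hold at $g$.*

*Proof.* Let $f\in\mathcal H$ and $v:=\mathcal R_\varepsilon^*f=(H_{g+i\varepsilon\mathbf 1}+i)^{-1}f$. By (9),
$$\langle f,\mathcal R_\varepsilon(H_g-i)u-u\rangle=i\varepsilon\int Wv^\dagger u.$$
Now (13) gives (17).

Suppose $\mathcal R_\varepsilon\to\mathcal R$ strongly. By (17), $\mathcal R(H_g-i)u=u$, so $\mathcal R$ has dense range. Theorem 7a) gives the limit (2) and an m-dissipative $\tilde H_g\supset H_g$ with $\mathcal R=(\tilde H_g-i)^{-1}$. Testing the equation for $\mathcal R_\varepsilon f$ against $\mathcal D_0$ gives $\tilde H_g\subset L_g$.

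For $\phi\in\mathcal M$, formula (6) implies
$$\phi\mathcal R_\varepsilon=\mathcal R_\varepsilon\big(\phi-i\sigma(\nabla\phi)\mathcal R_\varepsilon\big).$$
This identity passes to the limit. So $\tilde H_g$ is local, and Lemma 2 applies. ∎

**Theorem 4** (Claim c) of Theorem 1)**.** *The operators $\mathcal R_\varepsilon$ converge strongly for all real $g$ outside a null set that is independent of $N$, $m$ and $V_{\rm ext}$.*

*Proof.* First let $m=0$ and $V_{\rm ext}=0$, and fix $N$ and $f$. The resolvent is a Laplace transform of the semigroup. For each real $g$, the function
$$z\mapsto(H_{g+z\mathbf 1}-i)^{-1}f$$
is therefore bounded and holomorphic in the lower half-plane.

The set of $g$ at which $\mathcal R_\varepsilon f$ fails to converge is Borel, since the Cauchy criterion can be tested on rational $\varepsilon$. By Theorem 7b), this set meets every line parallel to $\mathbf 1$ in a null set. By Fubini's theorem it is null. Let $E$ be the union of these sets over all $N$ and over countable dense sets of vectors $f$. Since $\|\mathcal R_\varepsilon\|\le1$, we have strong convergence for $g\notin E$.

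For such $g$, the semigroups converge by Lemma 6. Now add the mass term and $V_{\rm ext}$ by the Dyson series. Its terms converge strongly and have summable bounds independent of $\varepsilon$. Hence the perturbed semigroups converge strongly, and so do their Laplace transforms. ∎

### 3.5 Removal of regularizations

**Theorem 5** (Claim d) of Theorem 1)**.** *The limits (3) and (4) hold for every regularization.*

*Proof.* Put $F_n(g):=e^{-itH_g^n}f$ and $F(g):=U_g(t)f$. The functions $F_n$ are entire. They are bounded by $\|f\|$ on $\overline G$, because $W_l^n\ge0$.

Let $\operatorname{Im}g=-\mathbf 1$, and take $u\in\mathcal D_0$ and $u_n$ as in Definition 1c). Then
$$\|(H_g^n-i)^{-1}(H_g-i)u-u_n\|\le\|(H_g-i)u-(H_g^n-i)u_n\|\to0.$$
By Lemma 5 the resolvents converge strongly. Theorem 7a) gives $F_n(g)\to F(g)$.

Let $P(g):=\prod_l\pi^{-1}(1+g_l^2)^{-1}$. Poisson's formula, applied in each variable, gives for real $h$
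$$F_n(h-i\mathbf 1)=\int_{\mathbb R^{M+1}}P(h-g)F_n(g)\,dg.$$
The same formula holds for $F(\,\cdot-i\varepsilon\mathbf 1)$. By (2) and dominated convergence, it holds for $F$.

This proves (3) when $\varphi$ is a translate of $P$. The Fourier transform of $P$ has no zeros, so these translates span a dense subspace of $L^1$ by Theorem 7c). The uniform bound gives (3) for all $\varphi$.

Approximation by simple functions now shows $\int\langle\Phi,F_n\rangle\to\int\langle\Phi,F\rangle$ for all $\Phi\in L^1(\mathbb R^{M+1};\mathcal H)$. It suffices to prove (4) for real $\varphi$. Take $\Phi=\varphi F$, expand the square, and use $\|F_n(g)\|=\|f\|$ for real $g$. ∎

### 3.6 Criteria for a distinguished extension

**Theorem 6** (Claim e) of Theorem 1)**.** *A self-adjoint extension selected by finite potential energy or by a regularization coincides with $\tilde H_g$, in the sense of claim e). The converse stated there holds as well.*

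*Proof.* Let $H$ be a self-adjoint extension of $H_{\rm DC}(g)$ with a core in $\mathcal D(W^{1/2})$. Since $H\subset L_g$, this core lies in $\mathcal D(H_g)$. Hence $H\subset\overline{H_g}$, and the symmetry of $H_g$ forces equality. This proves uniqueness and $H=\hat H_g$. Moreover, the range of $H_g-i$ is dense, so (17) gives $\mathcal R_\varepsilon\to(H-i)^{-1}$ strongly. By Lemma 6, the limit (2) exists and $\tilde H_g=H$.

Suppose next that $H_g^n$ converges to a self-adjoint $H_g'$ for $g\in B$. Use (3) with $\varphi$ vanishing outside $B$. Dominated convergence gives $e^{-itH_g'}f=U_g(t)f$ for almost all $g\in B$. Taking rational $t$ and a countable dense set of $f$, we find $H_g'=\tilde H_g$ almost everywhere on $B$.

Conversely, let $\tilde H_g$ be self-adjoint almost everywhere on $B$. Choose $\varphi\in L^1$ positive on $B$ and zero elsewhere. The right side of (4) vanishes. Integrating against $e^{-t}dt$ gives
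$$\int\varphi(g)\,\|(H_g^n-i)^{-1}f-(\tilde H_g-i)^{-1}f\|^2dg\to0.$$
A diagonal argument over a countable dense set of $f$ provides the subsequence. ∎

### 3.7 Weak coupling

The following bound has no exceptional set. It shows that, on regular states, the choice of extension matters only beyond first order in the coupling.

**Proposition 1.** *Let $1\le s<3/2$ and suppose that $V_{\rm ext}$ is bounded on $H^s$. There is a constant $C$ such that, for all real $g$ and any two m-dissipative extensions $H,H'$ of $H_{\rm DC}(g)$,*
$$\|e^{-itH}f-e^{-itH'}f\|\le Ce^{Ct}|g|^s\|f\|_{H^s},\qquad t\ge0.$$

*Proof.* For $g=0$ the extension is unique. Otherwise put $\delta:=|g|$ and, for $r\in\mathbb R^3$,
$$v_\delta(r):=\frac{1-\theta(|r|/\delta)}{|r|}=\sum_{k\ge0}\frac{\psi(r/2^k\delta)}{2^k\delta},\qquad\psi(r):=\frac{\theta(|r|/2)-\theta(|r|)}{|r|}.$$

Multiplication by $\psi\in C_c^\infty$ is bounded on the homogeneous space $\dot H^s(\mathbb R^3)$. Indeed, the high frequency part of an element of this space lies in $H^s$. Because $s<3/2$, its low frequency part is bounded together with all derivatives. The multiplier norm is invariant under dilations. Hence $v_\delta$ has norm $O(1/\delta)$ on $H^s(\mathbb R^3)$. The same then holds on $H^s(\mathbb R^{3N})$ when $r$ is a difference of two particle positions.

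Let $V_g^\delta$ be $V_g$ with each $1/|r|$ replaced by $v_\delta(r)$. Its norm on $H^s$ is bounded independently of $g$. Thus $u(t):=e^{-it(A+V_g^\delta)}f$ is continuous in $H^s$ and satisfies $\|u(t)\|_{H^s}\le e^{Ct}\|f\|_{H^s}$.

We have $0\le|r|^{-1}-v_\delta(r)\le(2\delta)^{s-1}|r|^{-s}$. The Hardy inequality $\||r|^{-s}u\|\le C\|u\|_{H^s}$, valid for $s<3/2$ [6], therefore gives
$$\|(V_g-V_g^\delta)u(t)\|\le C|g|^s\|u(t)\|_{H^s}.$$
Since $H^1\subset\mathcal D(H)\cap\mathcal D(H')$, Duhamel's formula compares both evolutions with $u(t)$ and proves the bound. ∎

## A Comment on the criterion of finite potential energy

Theorem 1c) of [2], in its arXiv version of May 2018, asks for finite potential energy on the whole domain. For the Coulomb potential this requirement cannot be met.

**Proposition 2.** *Let $N\ge2$ and let $g$ be real. No closed extension of $H_{\rm DC}(g)$ has its domain contained in $\mathcal D(W_0^{1/2})$.*

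*Proof.* Otherwise the closed graph theorem gives
$$\|W_0^{1/2}u\|\le C\big(\|(\sigma(-i\nabla)+V_g)u\|+\|u\|\big),\qquad u\in\mathcal D_0.\tag{18}$$

Fix a unit vector $\omega\in\mathbb R^3$ and put
$$k:=((N-1)\omega,\omega,\dots,\omega),\qquad v:=(\omega,-\omega,\dots,-\omega).$$
Choose a unit spinor $w$ with $(\alpha_1\cdot\omega)w=w$ and $(\alpha_j\cdot\omega)w=-w$ for $j\ge2$. Then $\sigma(k)w=0$. The components of $\alpha_j$ orthogonal to $\omega$ reverse exactly one of these signs. It follows that $\sigma(\xi)w-(v\cdot\xi)w$ lies in the range of $\sigma(k)$ for every $\xi$.

Given a scalar $a\in C_c^\infty(\Omega)$, we can thus find $b\in\mathcal D_0$ with $\sigma(k)b=i(\sigma(\nabla a)-v\cdot\nabla a)w$. Insert $u=e^{i\lambda k\cdot x}(aw+b/\lambda)$ into (18) and let $\lambda\to\infty$. This gives
$$\|W_0^{1/2}a\|\le C\big(\|(-iv\cdot\nabla+V_g)a\|+\|a\|\big).$$

Concentrating $a$ transversally yields the same inequality on every segment $\{x+tv:|t|\le1\}\subset\Omega$. On such a segment, a phase factor removes $V_g$. Hence $\int_{-1/2}^{1/2}W_0(x+tv)\,dt$ is bounded independently of the segment.

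Now choose $x$ so that the projections of the electrons onto $\omega^\perp$ differ from each other and from those of the nuclei. Let $x_1-x_2$ be orthogonal to $\omega$ and of length $\delta$. The segment lies in $\Omega$, and the integrand is at least $(\delta^2+4t^2)^{-1/2}$. The integral diverges as $\delta\to0$, a contradiction. ∎

The argument in [2] concerns the relative Hamiltonian, and its bounds are not uniform in the total momentum. It does give finite potential energy on the vectors of the domain with bounded total momentum. These form a core, so Theorem 1e) identifies that extension with $\tilde H_g$.

## B Auxiliary results

**Theorem 7.**

*a) (Trotter–Kato) Let $H_n$ be m-dissipative, and let $(H_n-i)^{-1}$ converge strongly to an operator with dense range. Then the limit is $(H-i)^{-1}$ for an m-dissipative $H$, and $e^{-itH_n}\to e^{-itH}$ strongly, locally uniformly in $t\ge0$.*

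*b) (Fatou) Let $F$ be a bounded holomorphic function on the lower half-plane with values in a separable Hilbert space. Then $F(x-i\varepsilon)$ converges in norm as $\varepsilon\downarrow0$ for almost all real $x$.*

*c) (Wiener) If the Fourier transform of $P\in L^1(\mathbb R^d)$ has no zeros, then the translates of $P$ span a dense subspace of $L^1(\mathbb R^d)$.*

*Proof.* See [5, Theorem III.4.9], [15, Chapter V] and [14, Chapter 9], respectively. ∎

**Lemma 7.** *Let $K=\mathrm{SU}(2)\times S_n$ act unitarily and continuously, with $-1\in\mathrm{SU}(2)$ acting as a sign $\tau$. Let $\Theta$ be an antiunitary operator that commutes with $K$ and satisfies $\Theta^2=\tau$. Then every densely defined symmetric operator $S$ commuting with $K$ and $\Theta$ has a self-adjoint extension commuting with both.*

*Proof.* The spaces $\mathcal N_\pm:=\operatorname{Ker}(S^*\mp i)$ are invariant under $K$ and are exchanged by $\Theta$. Decompose $\mathcal N_+$ into an orthogonal sum of irreducible representations. The irreducible representations of $S_n$ are real. The spin $j$ representation of $\mathrm{SU}(2)$ commutes with an antiunitary operator of square $(-1)^{2j}$, which here equals $\tau$. So there is an antiunitary $J$ on $\mathcal N_+$ that commutes with $K$ and satisfies $J^2=\tau$.

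The unitary map $\Theta J:\mathcal N_+\to\mathcal N_-$ defines a self-adjoint extension with domain
$$\mathcal D(\overline S)+\{w+\Theta Jw:\ w\in\mathcal N_+\}.$$
This domain is invariant under $K$. It is invariant under $\Theta$ because $\Theta(w+\Theta Jw)=w'+\Theta Jw'$ with $w'=\tau Jw$. ∎

## References

[1] P. R. Chernoff. Schrödinger and Dirac operators with singular potentials and hyperbolic equations. *Pacific J. Math.* 72 (1977), 361–382.

[2] D.-A. Deckert and M. Oelker. Distinguished self-adjoint extension of the two-body Dirac operator with Coulomb interaction. *Ann. Henri Poincaré* 20 (2019); arXiv:1805.09634.

[3] J. Dereziński. Open problems about many-body Dirac operators. *IAMP News Bulletin*, January 2012.

[4] J. Dereziński and B. Ruba. Holomorphic family of Dirac–Coulomb Hamiltonians in arbitrary dimension. arXiv:2107.03785.

[5] K.-J. Engel and R. Nagel. *One-Parameter Semigroups for Linear Evolution Equations.* Springer, 2000.

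[6] I. W. Herbst. Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$. *Comm. Math. Phys.* 53 (1977), 285–294.

[7] T. Kato. On some Schrödinger operators with a singular complex potential. *Ann. Scuola Norm. Sup. Pisa* (4) 5 (1978), 105–114.

[8] T. Kato. Holomorphic families of Dirac operators. *Math. Z.* 183 (1983), 399–406.

[9] M. Klaus and R. Wüst. Characterization and uniqueness of distinguished self-adjoint extensions of Dirac operators. *Comm. Math. Phys.* 64 (1979), 171–176.

[10] E. Nelson. Feynman integrals and the Schrödinger equation. *J. Math. Phys.* 5 (1964), 332–343.

[11] M. Oelker. *On domain, self-adjointness, and spectrum of Dirac operators for two interacting particles.* Dissertation, LMU München, 2019.

[12] T. Okaji, H. Kalf, and O. Yamada. Spectral problems about many-body Dirac operators mentioned by Dereziński. arXiv:1403.6900.

[13] M. Reed and B. Simon. *Methods of Modern Mathematical Physics I.* Academic Press, 1980.

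[14] W. Rudin. *Functional Analysis.* 2nd edition, McGraw-Hill, 1991.

[15] B. Sz.-Nagy and C. Foias. *Harmonic Analysis of Operators on Hilbert Space.* North-Holland, 1970.

[16] R. Wüst. Distinguished self-adjoint extensions of Dirac operators constructed by means of cut-off potentials. *Math. Z.* 141 (1975), 93–98.
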